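\documentclass[12pt]{article}
\usepackage{amsmath,bm}
\usepackage[authoryear]{natbib}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Rotational Invariance and the Spin-String Interaction in QCD Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I calculate the interaction between the spins at the ends of a long QCD string through order $1/R^7$, where $R$ is the length of the string. Rotational invariance allows only one spin-string coupling at leading order. As a result the two chromomagnetic constants of effective string theory, which are at present treated as independent, have equal magnitude and a fixed relative sign. For static sources the coupling can be kept to all orders. The $1/R^5$ potential of Kogut and Parisi and of Vyas, and the one of Brambilla et al., are then two terms of a single formula. The transverse components of the spins first interact at order $1/R^7$. For heavy quarks the ratio of this interaction to the longitudinal one is $-\pi/(7T_0R^2)$, where $T_0$ is the string tension. I also obtain the first corrections to the longitudinal spin-spin, spin-orbit and hybrid hyperfine potentials. They involve one further constant and obey a relation that has no free parameter.
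\end{abstract}

\section{Introduction}

The gauge field between a distant quark and antiquark behaves as a string, and symmetry fixes the first few terms of the static potential in terms of the tension $T_0$ \citep{LW,AK}. Less is known about the force that the string transmits between the spins. \citet{KP} coupled the spins linearly to the oscillations of a flux-tube and found a spin-spin potential falling as $1/R^5$, at fourth order in the inverse quark mass. \citet{Vyas} recovered this term from a string representation of the super Wilson loop, by averaging a boundary interaction over the thickness of the tube. In both treatments the coupling comes from a model, and there is no term of order $1/m^2$.

The description in current use is due to \citet{PS}, who mapped the chromomagnetic field onto string operators. Its transverse components carry a constant $\Lambda'$, which governs the spin-orbit potential. Its longitudinal component carries a second constant $\Lambda'''$, which produces a $1/R^5$ spin-spin potential already at order $1/m^2$. That potential was computed by \citet{BGMV}, who cautioned that further terms in the mapping might change its coefficient. Subleading orders were studied by \citet{Hwang}; we have not made a term by term comparison with that thesis. The same two constants, with undetermined signs, control the spin-dependent potentials of hybrids \citep{OS,SV}. Lattice calculations now reach about $0.7$ fm for the quarkonium potentials \citep{EW} and $1.25$ fm for the hybrid ones, where they are being used to settle the signs \citep{JPVW}.

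The mapping was built from the symmetries that leave the axis of the string fixed. In this paper we also impose the rotations that tilt the axis. Such nonlinearly realised symmetries are the standard tool for boundaries without spin \citep{AF}. They have also been applied to spin at the accelerated ends of a rapidly rotating string, where the spin states are separated by a large gap \citep{Cuomo}. At a static end the spin states are degenerate, and we will find that their leading interaction with the string has a single dimensionless coupling $\gamma$. With $\eta_i=1-\gamma_i$ for the two ends, the longitudinal and transverse spin-spin potentials begin as
\begin{equation}
V_L\simeq\frac{\pi^3(1-\eta_1^2)(1-\eta_2^2)}{30\,T_0^2R^5},\qquad
V_T\simeq-\frac{\pi\,\eta_1\eta_2}{7\,T_0R^2}\,V_L .
\label{main}
\end{equation}
The part of $V_L$ bilinear in $\gamma_1$ and $\gamma_2$ is the result of \citet{BGMV}. To our knowledge the relation between $\Lambda'$ and $\Lambda'''$, the full dependence on $\gamma$, the potential $V_T$ and the corrections obtained below are new.

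The paper is arranged as follows. Sec.~\ref{sec:loop} defines the potentials and states our assumptions. In sec.~\ref{sec:sym} we find the allowed spin-string interactions, and in sec.~\ref{sec:frame} we bring them to a form suited to large $R$. Eq.~(\ref{main}) is derived in sec.~\ref{sec:pot}, and the $1/R^7$ term of $V_L$ in sec.~\ref{sec:NG}. In sec.~\ref{sec:rel} the couplings are eliminated in favour of the spin-orbit and hybrid potentials. The last section contains the conclusions.

\section{The Super Wilson Loop and the Effective String}
\label{sec:loop}

Consider a rectangular super Wilson loop whose long sides are a quark at $z=0$ and an antiquark at $z=R$. Each source is held fixed and carries a spin-half operator $\Sp_i$. The quark spin couples to the gauge field through the Hamiltonian $-c_F\,\Sp_1\cdot g\mathbf B/m_1$, and the antiquark spin couples with the opposite sign. Rotations about the axis, and reflections in planes containing it, restrict the energy of the four lowest states to the form
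\begin{equation}
V=V_0+V_L\,S_{1z}S_{2z}+V_T\,(S_{1x}S_{2x}+S_{1y}S_{2y}).
\end{equation}
The eigenvalues are $V_0+V_L/4$, which occurs twice, and $V_0-V_L/4\pm V_T/2$. Thus $V_L$ and $V_T$ are defined by energy levels and do not depend on the frame used to describe the spins. At order $1/m_1m_2$ they are the spin-spin potentials of QCD \citep{EF,PV}. In the notation of \citet{BGMV},
\begin{equation}
m_1m_2V_L=V_{S^2}+8V_{S_{12}},\qquad m_1m_2V_T=V_{S^2}-4V_{S_{12}}.
\label{dict}
\end{equation}

We make the usual effective string hypothesis. At large $R$ the loop is a path integral over two transverse fields $\xi^a(t,z)$ that vanish at the ends. The action is local and has the symmetries of the gauge theory, including parity and time reversal. There are no other massless fields and the string does not break. The expansion parameter is
\begin{equation}
\lambda=\frac{\pi}{T_0R^2}.
\end{equation}
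The slope $\partial_z\xi$ is of size $\lambda^{1/2}$. Each further derivative gives a factor $1/R$, and the coefficients supply the powers of $T_0$ required by dimensions. We say that an interaction is of order $\lambda^k$ if its matrix elements are of size $\lambda^k/R$.

Two known facts about the string without spin will be used. First, the only bulk interaction below order $\lambda^2$ is the quartic Nambu-Goto term, which is of order $\lambda$ \citep{AK}. Second, the leading boundary interaction is $(\partial_t\partial_z\xi)^2$, which is of order $\lambda^{3/2}$ \citep{AF}. Estimates of remainders are understood up to logarithms of $R$.

\section{Rotational Invariance and the Spin-String Interaction}
\label{sec:sym}

A static source is invariant under all rotations about its position. The string that leaves it breaks this symmetry only spontaneously. Since the other end can be arbitrarily far away, the boundary action at each end must be invariant by itself.

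Let $u^a(t)=\partial_z\xi^a$ be the slope at one end. The string equation of motion can be solved for $\partial_z^2\xi$, and $\xi$ vanishes along the boundary. Every derivative of $\xi$ at the boundary is therefore a function of $u$ and its time derivatives, up to terms that can be removed by a field redefinition. Equivalently, it is a function of the unit tangent
\begin{equation}
\n=\frac{(u^1,u^2,1)}{\sqrt{1+u^2}}
\end{equation}
and its time derivatives, where $u^2\equiv u^au^a$ under the square root and from now on. The advantage of $\n$ is that it transforms linearly under all rotations.

Any operator on a spin-half is a combination of $1$ and $\Sp$. The spin-dependent factor in the path integral is therefore
\begin{equation}
\hat P\exp\Big\{-i\int dt\,h\Big\},\qquad h=\Sp\cdot\mathbf b[\n].
\label{factor}
\end{equation}
Parity requires $\mathbf b$ to be an axial vector. It is then a sum of cross products of $\n$ and its derivatives, multiplied by scalar products of the same vectors. Time reversal requires the total number of derivatives to be odd. From $\n^2=1$ we have $\n\cdot\dot\n=0$ and $\n\cdot\ddot\n=-\dot\n^2$, so the complete list through three derivatives is
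\begin{equation}
\mathbf b=\gamma\,\n\times\dot\n+c_1\,\n\times\dddot\n+c_2\,\dot\n\times\ddot\n+c_3\,\dot\n^2\,\n\times\dot\n+\dots
\label{b}
\end{equation}
Here $\gamma$ is dimensionless and the $c_k$ scale as $1/T_0$. For a heavy quark all of them start at order $1/m$. The expression is even in $\n$, so the same orientation can be used at both ends. For equal masses, charge conjugation makes the couplings at the two ends equal.

The leading term makes the spin precess with a fraction $\gamma$ of the angular velocity of the tangent. Writing $u\times\dot u=\epsilon^{ab}u^a\dot u^b$, its components are
\begin{equation}
(\n\times\dot\n)^a=-\frac{\epsilon^{ab}\dot u^b}{1+u^2},\qquad
(\n\times\dot\n)_z=\frac{u\times\dot u}{1+u^2}.
\label{comp}
\end{equation}

Compare this with the mapping of \citet{PS} at the quark,
\[
B^a\to\Lambda'\epsilon^{ab}\dot u^b,\qquad B_z\to\Lambda'''\epsilon^{ab}\dot u^au^b,\qquad E^a\to\Lambda^2u^a .
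\]
Eq.~(\ref{comp}) shows that the first two are components of one vector, so $\Lambda'''=\Lambda'$. A sign convention needs attention here. When $\xi$ is the actual displacement, the force on a quark at the upper end is $-T_0\n$, which gives $g\Lambda^2=-T_0$. The literature takes $g\Lambda^2=+T_0$. This amounts to the substitution $\xi\to-\xi$, which reverses $\Lambda^2$ and $\Lambda'$ but not $\Lambda'''$. In a form valid for both conventions,
\begin{equation}
T_0\,\Lambda'''=-g\Lambda^2\,\Lambda',\qquad
\gamma=\frac{c_F\,g\Lambda'''}{m}+O(1/m^2).
\label{Lambda}
\end{equation}

The prescription of \citet{Vyas} also leads to the first term of (\ref{b}). At a small distance $r$ from the end the string is at $r\,\n(t)$, and the spatial part of its surface element is dual to $r\,\dot\n\times\n$. Averaging over a thickness $r_T$ gives $|\gamma|\sim T_0r_T/m$. That calculation, like the one of Kogut and Parisi, kept only the part of (\ref{comp}) linear in $u$. We will see that the nonlinear parts dominate for heavy quarks.

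\section{The Interaction in a Rotated Spin Frame}
\label{sec:frame}

The linear part of (\ref{comp}) is a total derivative. It cannot simply be dropped, because the spin matrices in (\ref{factor}) do not commute, but it can be removed by a rotation of the spin.

Let $\theta,\phi$ be the polar angles of $\n$, and let $\e_\rho,\e_\phi,\e_z$ be the cylindrical unit vectors. Then
\[
\n\times\dot\n=\dot\theta\,\e_\phi-\dot\phi\sin\theta\,(\cos\theta\,\e_\rho-\sin\theta\,\e_z).
\]
We rotate the spin by $U=\exp(-i\gamma\theta\,\e_\phi\cdot\Sp)$, which is a smooth function of $u$. This replaces $h$ by $U^\dagger hU-iU^\dagger\dot U$, where
\[
iU^\dagger\dot U=\gamma\dot\theta\,S_\phi+\dot\phi\,\big[(\cos\gamma\theta-1)S_z-\sin\gamma\theta\,S_\rho\big].
\]
In $U^\dagger hU$ the angle in the vector $\cos\theta\,\e_\rho-\sin\theta\,\e_z$ is reduced from $\theta$ to $\eta\theta$, with $\eta=1-\gamma$. The terms in $\dot\theta$ cancel, and the one-derivative interaction becomes, exactly,
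\begin{equation}
\dot\phi\,\Big\{S_z\big[\gamma\sin\theta\sin\eta\theta+1-\cos\gamma\theta\big]
+S_\rho\big[\sin\gamma\theta-\gamma\sin\theta\cos\eta\theta\big]\Big\}.
\label{exact}
\end{equation}
Define
\begin{equation}
\kappa=\tfrac12(1-\eta^2)=\gamma-\tfrac12\gamma^2 .
\end{equation}
The two square brackets in (\ref{exact}) are then
\[
\kappa\theta^2\Big[1-\frac{1+3\eta^2}{12}\theta^2\Big]+O(\theta^6)
\qquad\text{and}\qquad
\frac23\,\eta\kappa\,\theta^3+O(\theta^5).
\]
The factor $1-\eta^2$ has a geometric origin. The leading term of (\ref{factor}) is the holonomy of an $SU(2)$ monopole connection along the path of $\n$, and its curvature is proportional to $(1-\eta^2)\,\Sp\cdot\n$. The same structure appears in the Berry phase of a diatomic molecule \citep{MSW}.

Now consider the three-derivative terms of (\ref{b}). Their linear part is $c_1\Sp\cdot(\e_z\times\dddot u)$. It is removed by a second rotation, $\exp[-ic_1\Sp\cdot(\e_z\times\ddot u)]$, which changes the other terms only at order $\lambda^{5/2}$. Their quadratic part is a combination of $S_z\,\dot u\times\ddot u$ and $S_z\,u\times\dddot u$. The sum of these two operators is $S_z$ times a total derivative, which a rotation about the $z$ axis removes. Hence one quadratic operator remains, and we call its coefficient $\beta/\pi T_0$. Their cubic part is of order $\lambda^{5/2}$.

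Using $\tan\theta=|u|$ and $u^2\dot\phi=u\times\dot u$, we arrive at
\begin{equation}
h=\kappa S_z\Big(1-\frac{3+\eta^2}{4}\,u^2\Big)u\times\dot u
+\frac23\,\eta\kappa\,(S^au^a)\,u\times\dot u
+\frac{\beta}{\pi T_0}\,S_z\,\dot u\times\ddot u ,
\label{h}
\end{equation}
up to terms of order $\lambda^{5/2}$. Every term in (\ref{h}) is small at large $R$, whatever the value of $\gamma$.

We have to say how such products of fields are defined. We order them symmetrically. The self-contraction that will matter is
\begin{equation}
\langle u^au^b\rangle=\delta^{ab}D,\qquad D=\lambda\sum_{k\ge1}k=-\frac{\lambda}{12}.
\label{D}
\end{equation}
A smooth frequency cutoff adds to $D$ an $R$-independent power divergence. This is cancelled by local counterterms, and is absent in dimensional regularisation, which preserves the nonlinear symmetry \citep{DFG}. A finite counterterm for one loop carries a factor $1/T_0$, and hence two extra derivatives. At the order of (\ref{h}) it can only redefine $\beta$. The relations between the other coefficients are therefore independent of the scheme.

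\section{The Spin-Spin Potential}
\label{sec:pot}

A spin-spin term needs at least one insertion of $h$ at each end. The leading interaction in (\ref{h}) is of order $\lambda$, so $V_L$ starts at order $\lambda^2$. The leading interaction that flips a spin is of order $\lambda^{3/2}$, so $V_T$ starts at order $\lambda^3$.

Through order $\lambda^3$ only one insertion at each end is needed. Three insertions of the leading term are proportional to a single $S_z$, since $S_z^2=1/4$, and reflection symmetry makes this vanish. Any other choice of three insertions is of order $\lambda^{7/2}$ or higher. So is the effect of the spin-independent boundary term. To this accuracy the spin-spin energy is
\begin{equation}
-\int_{-\infty}^{\infty}d\tau\,\langle h_1(\tau)\,h_2(0)\rangle ,
\label{second}
\end{equation}
where $\tau$ is Euclidean time and the average is taken in the Nambu-Goto theory without spin.

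For the leading terms the free string is enough. Its modes have frequencies $k\pi/R$, and the slopes at the two ends have the correlator
\begin{equation}
\begin{split}
\langle u_1^a(\tau)u_2^b(0)\rangle&=\delta^{ab}G(\tau),\\
G(\tau)&=\lambda\sum_{k\geq1}(-1)^kk\,e^{-k\pi|\tau|/R}=-\frac{\lambda}{4\cosh^2(\pi\tau/2R)} .
\end{split}
\end{equation}
The substitution $y=\tanh(\pi\tau/2R)$ gives the two integrals that we need,
\begin{align}
\int d\tau\,G'^2&=\frac{\pi\lambda^2}{8R}\int_{-1}^1dy\,y^2(1-y^2)=\frac{\pi\lambda^2}{30R},\\
\int d\tau\,GG'^2&=-\frac{\pi\lambda^3}{32R}\int_{-1}^1dy\,y^2(1-y^2)^2=-\frac{\pi\lambda^3}{210R}.
\end{align}
Each insertion contains one time derivative, and $\partial_t=i\partial_\tau$. The two factors of $i$ cancel the sign in (\ref{second}).

For the longitudinal term, Wick's theorem gives
\[
\langle(u_1\times\partial_\tau u_1)(u_2\times\partial_\tau u_2)\rangle=2(G'^2-GG'').
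\]
After an integration by parts,
\begin{equation}
V_L\simeq4\kappa_1\kappa_2\int d\tau\,G'^2=\frac{2\pi^3\kappa_1\kappa_2}{15\,T_0^2R^5}.
\label{VL0}
\end{equation}

For the transverse term we use the identity
\[
u^a(u\times\dot u)=\tfrac32\,\epsilon^{ab}u^2\dot u^b-\tfrac12\,\partial_t(\epsilon^{ab}u^2u^b).
\]
Total derivatives do not contribute to (\ref{second}), so the cubic interaction may be replaced by $\eta\kappa\,S^a\epsilon^{ab}u^2\dot u^b$. Its self-contraction is proportional to $\dot u^b$ and drops out for the same reason. In the remaining contractions three quanta are exchanged, and
\[
\langle(u_1^2\,\partial_\tau u_1^a)(u_2^2\,\partial_\tau u_2^b)\rangle=-4\delta^{ab}(G^2G''+GG'^2).
\]
Since $\int G^2G''=-2\int GG'^2$, we obtain
\begin{equation}
V_T=4\eta_1\eta_2\kappa_1\kappa_2\int d\tau\,GG'^2
=-\frac{2\pi^4\,\eta_1\eta_2\,\kappa_1\kappa_2}{105\,T_0^3R^7}+O(R^{-9}).
\label{VT}
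\end{equation}
Eqs.~(\ref{VL0}) and (\ref{VT}) are the result (\ref{main}).

The earlier potentials are contained in (\ref{VL0}). For small $\gamma$ we have $\kappa\simeq\gamma$, and (\ref{dict}) and (\ref{Lambda}) give
\[
V_{S^2}=4V_{S_{12}}=\frac{2\pi^3c_F^{(1)}c_F^{(2)}(g\Lambda''')^2}{45\,T_0^2R^5}.
\]
This agrees with Eqs.~(55) and (56) of \citet{BGMV}, and (\ref{h}) shows that no other operator changes the coefficient. If instead only the linear part of (\ref{comp}) is kept, $\kappa$ is replaced by $-\gamma^2/2$. Then $V_L=\pi^3\gamma^4/(30T_0^2R^5)$ for equal masses, which is the $T_0^2r_T^4/(m^4R^5)$ term of \citet{Vyas}. The full factor is $4\gamma^2-4\gamma^3+\gamma^4$, and that term is the last of the three.

For heavy quarks $\eta_i\to1$, and the couplings cancel in the ratio:
\begin{equation}
\frac{V_{S^2}-4V_{S_{12}}}{V_{S^2}+8V_{S_{12}}}=-\frac{\pi}{7\,T_0R^2}\,\big[1+O(\lambda)\big].
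\label{ratio}
\end{equation}

\section{The Nambu-Goto Correction}
\label{sec:NG}

To complete the potential at order $1/R^7$ we need the correction of relative order $\lambda$ to $V_L$. It comes from the quartic and the $\beta$ terms of (\ref{h}), and from one insertion of the quartic Nambu-Goto interaction. The Hamiltonian formalism is convenient for this.

Let $T_0\,p$ be the momentum conjugate to $\xi$. The Nambu-Goto Hamiltonian is
\[
H=T_0\int_0^Rdz\,\sqrt{1+\xi'^2+p^2+(p\cdot\xi')^2}.
\]
With $s=\pi z/R$, we combine the fields into one periodic field, $j(\pm s)=\xi'\pm p$. Its expansion is
\[
j(s)=\sqrt\lambda\sum_{k\ne0}\alpha_ke^{-iks},\qquad
[\alpha^a_k,\alpha^b_l]=k\,\delta^{ab}\delta_{k+l,0},
\]
and we define $L_M$ by $j^2=2\lambda\sum_ML_Me^{-iMs}$. By (\ref{D}), $L_0=N-\frac1{12}$, where $N$ is the level. The quartic energy density is $-\frac18T_0\,j^2(s)j^2(-s)$, and so
\begin{equation}
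H=T_0R+\frac\pi R\Big[L_0-\frac\lambda2\sum_ML_M^2+O(\lambda^2)\Big].
\end{equation}
Since $[L_M,L_0]=ML_M$, the terms with $M\ne0$ are removed by a unitary transformation,
\begin{equation}
e^AHe^{-A}=T_0R+\frac\pi R\Big[L_0-\frac\lambda2L_0^2+O(\lambda^2)\Big],\qquad
A=\frac\lambda4\sum_{M\ne0}\frac{L_M^2}{M}.
\label{A}
\end{equation}
This is the known spectrum \citep{LW}.

We now apply the same transformation to the spin-string interaction. Define $O(s)=j\times\partial_zj$, with $O_1=O(0)$ and $O_2=O(\pi)$. Hamilton's equation is
\[
\dot\xi=\frac{p+(p\cdot\xi')\,\xi'}{\sqrt{1+\xi'^2+p^2+(p\cdot\xi')^2}}.
\]
At an end $p=0$, $u=j$ and $\partial_zp=\partial_zj$. Differentiating with respect to $z$ gives $u\times\dot u=O/\sqrt{1+j^2}$. The first term of (\ref{h}) is therefore
\begin{equation}
\kappa S_z\Big(1-\frac{5+\eta^2}{4}\,j^2\Big)O .
\label{canon}
\end{equation}

From $[L_M,j]=e^{iMs}(M-i\partial_s)j$ it follows that
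\begin{equation}
[L_M,O(s)]=e^{iMs}(3M-i\partial_s)\,O(s).
\label{primary}
\end{equation}
There is no anomalous term, because $O$ is antisymmetric in the two transverse components and $L_M$ is symmetric. Put
\[
X=\sum_{M\ne0}\frac{L_M}{M},\qquad Z=\sum_{M\ne0}L_M=\frac{j^2(0)}{2\lambda}-L_0 .
\]
Using $[L_0,X]=-Z$ and $-i\partial_sO=[L_0,O]$, we find
\begin{align}
[A,O_1]&=\frac\lambda4\Big(3\{Z,O_1\}+\{X,[L_0,O_1]\}\Big)\nonumber\\
&=j^2O_1-\lambda\{L_0,O_1\}+[L_0,Y_1],\qquad Y_1=\frac\lambda4\{X,O_1\}.
\label{AO}
\end{align}
The same holds at the other end with $L_M\to(-1)^ML_M$, which leaves $A$ unchanged.

Adding (\ref{AO}) to (\ref{canon}) changes the coefficient of $j^2O$ to $-(1+\eta^2)/4$. The self-contraction of $j^2O$ is $4DO=-\lambda O/3$. Its normal ordered part has four oscillators and will not contribute below. The transformed interaction is thus $\kappa S_z\tilde O$, with
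\begin{equation}
\tilde O=\Big(1+\frac{1+\eta^2}{12}\,\lambda\Big)O-\lambda\{L_0,O\}+[L_0,Y].
\label{Otilde}
\end{equation}

Eq.~(\ref{second}) can now be evaluated as a sum over levels. The operator $O_1$ creates a quantum $k$ in one transverse direction and a quantum $l$ in the other, with amplitude $i(\pi\lambda/R)\sqrt{kl}\,(l-k)$. The operator $O_2$ has an additional factor $(-1)^{k+l}$. The contribution of level $N$ to $\langle O_1O_2\rangle$ is therefore
\begin{equation}
C_N=(-1)^N\Big(\frac{\pi\lambda}{R}\Big)^2\sum_{k+l=N}kl(k-l)^2
=(-1)^N\Big(\frac{\pi\lambda}{R}\Big)^2\,\frac{N^5-5N^3+4N}{30}.
\end{equation}
The correlator of operators at opposite ends is smooth at $\tau=0$, so the level sums are defined by Abel summation. Thus $\sum_{N\geq1}(-1)^N=-\frac12$, and $\sum_{N\geq1}(-1)^NN^{2q}=0$ for $q\geq1$. At leading order
\begin{equation}
V_L=-\frac{2R}{\pi}\,\kappa_1\kappa_2\sum_N\frac{C_N}{N}=\frac{2\pi\lambda^2}{15R}\,\kappa_1\kappa_2 ,
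\label{sum}
\end{equation}
in agreement with (\ref{VL0}).

Besides the constant in the first bracket of (\ref{Otilde}), there are three relative corrections to the $N$th term of (\ref{sum}). The energy denominator from (\ref{A}) gives $\frac12\lambda(N-\frac16)$. The anticommutator in (\ref{Otilde}) gives $-\lambda(N-\frac16)$ at each end. In the term $[L_0,Y_1]$ the commutator cancels the energy denominator, and the contribution to $V_L$ is $(R/\pi)\kappa_1\kappa_2\langle[Y_1,O_2]\rangle$. By (\ref{primary}),
\[
[X,O_2]=\sum_{M\ne0}(-1)^M\Big(3-\frac iM\,\partial_s\Big)O_2=-3O_2 ,
\]
while $[O_1,O_2]=0$. Hence $\langle[Y_1,O_2]\rangle=-\frac32\lambda\sum_NC_N$, which amounts to a relative correction $\frac34\lambda N$ at each end. The total of the three is
\begin{equation}
\tfrac12\lambda\big(N-\tfrac16\big)-2\lambda\big(N-\tfrac16\big)+\tfrac32\lambda N=\tfrac14\lambda .
\label{quarter}
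\end{equation}

Finally, the amplitude for $\dot u\times\ddot u$ to create the pair $(k,l)$ is $-(\pi/R)^2kl$ times that of $O$. The $\beta$ term therefore replaces $\kappa$ by $\kappa-\beta\lambda kl$. The sum it requires is
\[
\sum_N\frac{(-1)^N}{N}\sum_{k+l=N}k^2l^2(k-l)^2
=\sum_N(-1)^N\Big(\frac{N^6}{210}-\frac{N^2}{10}+\frac2{21}\Big)=-\frac1{21}.
\]
The corresponding sum in (\ref{sum}) was $-\frac1{15}$, so the ratio is $\frac57$. Collecting everything,
\begin{equation}
V_L=\frac{2\pi^3K_1K_2}{15\,T_0^2R^5}+O(R^{-8}),\qquad
K_i=\kappa_i\Big(1+\frac{5+2\eta_i^2}{24}\,\lambda\Big)-\frac57\,\beta_i\lambda .
\label{VL}
\end{equation}
Eqs.~(\ref{VT}) and (\ref{VL}) are the complete spin-spin potential through order $1/R^7$.

\section{Relation to the Spin-Orbit and Hybrid Potentials}
\label{sec:rel}

The constants $\gamma$ and $\beta$ also appear in potentials that fall more slowly and are easier to measure.

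Consider first the lowest hybrid level $\Pi_u$. It has one quantum with $k=1$ and angular momentum $\ell=\pm1$ about the axis. We write the part of its energy that is linear in the spins as $\ell\,(W_1S_{1z}+W_2S_{2z})$. At order $1/m$, $W$ is the hyperfine potential $V^{sa}_{11}/m$ of \citet{SV}, up to the sign convention. Through order $\lambda^2$ it is given by first order perturbation theory, because two insertions of the leading term are even in the spins.

In this state $\langle O\rangle=2\pi\lambda\ell/R$ and $\langle\dot u\times\ddot u\rangle=(\pi/R)^2\langle O\rangle$. In (\ref{Otilde}) we set $L_0=\frac{11}{12}$, and the commutator has no diagonal element. Hence
\begin{equation}
W_i=\frac{2\pi^2}{T_0R^3}\Big[\kappa_i\Big(1-\frac{21-\eta_i^2}{12}\,\lambda\Big)+\beta_i\lambda\Big]+O(R^{-6}).
\label{W}
\end{equation}

There is a useful check at this point. The quartic Nambu-Goto term is a $T\bar T$ deformation \citep{CNST}. On a strip this deformation replaces $R$ by $R+E/2T_0$ in the undeformed energy $E(R)$ \citep{Cardy}. A small level shift proportional to $R^{-q}$ is then multiplied by $1-\frac12(q+1)\lambda L_0$. For $q=5$ and $L_0=-\frac1{12}$ this reproduces (\ref{quarter}). For $q=3$ and $L_0=\frac{11}{12}$ it reproduces the correction $-\frac{11}{6}\lambda$ that the anticommutator contributes to (\ref{W}).

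Next consider the spin-orbit potential $V_{L_2S_1}$, at order $1/m_1m_2$. Keep the quark at rest and carry the antiquark slowly round it, with an angular velocity $\bm\Omega$ normal to the axis. The term $-V_{L_2S_1}\mathbf L_2\cdot\Sp_1/m_1m_2$ in the potential is then $R^2V_{L_2S_1}\,\bm\Omega\cdot\Sp_1/m_1$. It must equal $\Sp_1\cdot\langle\mathbf b\rangle$ to first order in $\bm\Omega$. In the rotating frame $\dot\n$ is replaced by $\dot\n+\bm\Omega\times\n$. The vector $\n\times\dot\n$ thereby acquires the term $\bm\Omega-\n(\n\cdot\bm\Omega)$, whose average is $(1-D)\,\bm\Omega$.

The other contributions are of order $\lambda^2\Omega$. To see this, note that the terms of the string Lagrangian linear in $\bm\Omega$ are odd in $\xi$. The one linear in $\xi$ is a total derivative, and the cubic one is of order $\Omega R\lambda^{1/2}$. By (\ref{comp}), the rest of the transverse part of $\n\times\dot\n$ consists of a total derivative, with zero average in a stationary state, and terms of order $\lambda^{3/2}$. These two orders combine to give $\lambda^2\Omega$. In the three-derivative terms of (\ref{b}), two derivatives must act on the fluctuations, which gives $c_k\Omega\langle\dot u^2\rangle\sim\lambda^2\Omega$. Therefore
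\begin{equation}
V_{L_2S_1}=\frac{m_1\gamma_1}{R^2}\Big(1+\frac{\lambda}{12}\Big)+O(R^{-6}).
\label{LS}
\end{equation}
\citet{PS} found the leading term in the form $-c_Fg^2\Lambda^2\Lambda'/(T_0R^2)$. This agrees with (\ref{LS}), including the sign, when (\ref{Lambda}) holds.

We can now eliminate the couplings. For equal masses, to lowest order in $1/m$ and in $\lambda$,
\begin{equation}
W=\frac{2\pi^2}{T_0R}\,\frac{V_{L_2S_1}}{m},\qquad
V_L=\frac{2\pi^3}{15\,T_0^2R}\Big(\frac{V_{L_2S_1}}{m}\Big)^2 .
\label{LO}
\end{equation}
The first relation fixes the sign of this hybrid potential. If $V_{L_2S_1}$ is positive at large $R$, a spin parallel to the angular momentum of the string has the higher energy. At the next order in $\lambda$, $\beta$ cancels between (\ref{VL}) and (\ref{W}). Setting $\eta=1$ and using (\ref{LS}),
\begin{equation}
V_L=\frac{2\pi^3}{15\,T_0^2R^5}
\left[\frac{12}{7}\Big(1-\frac{175}{288}\,\lambda\Big)\frac{R^2V_{L_2S_1}}{m}
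-\frac{5\,T_0R^3}{14\pi^2}\,W\right]^2+O(R^{-8}).
\label{NLO}
\end{equation}
Apart from the string tension, this contains only quantities that are computed on the lattice.

\section{Conclusions}

The leading spin-string interaction at a static end is $\gamma\,\Sp\cdot(\n\times\dot\n)$. Its form follows from symmetry and needs no model of the thickness of the flux-tube. The two chromomagnetic constants of the effective string are related by (\ref{Lambda}), so one constant governs the leading tails of the spin-dependent quarkonium and hybrid potentials. With one more constant we obtained the whole spin-spin potential through order $1/R^7$, Eqs.~(\ref{VT}) and (\ref{VL}). The relations (\ref{ratio}), (\ref{LO}) and (\ref{NLO}) have no adjustable parameter.

These results rest on the effective string hypothesis of sec.~\ref{sec:loop}. They hold to all orders in $\gamma$ for sources that are held fixed, as in the rectangular super Wilson loop. For dynamical quarks they give the spin-spin and spin-orbit potentials at order $1/m^2$ and the hybrid potential at order $1/m$. At higher orders in $1/m$ the recoil of the quarks also contributes, and we have not calculated it.

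The values used in phenomenology, $g\Lambda'\simeq-59$ MeV and $g\Lambda'''\simeq\pm230$ MeV \citep{OS,SV}, do not satisfy (\ref{Lambda}). They were fitted at distances where $\lambda$ is not small; for $T_0=0.187$ GeV$^2$ it is still about $0.4$ at $1.25$ fm. We have made no new fit. It would be worthwhile to analyse the recent lattice data for $V_{L_2S_1}$ and $W$ with a common $\gamma$, and with the corrections (\ref{W}) and (\ref{LS}) included.

\end{document}
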